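\documentclass[oneside,a4paper]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{\tfrac{\sqrt{-1}}{2}\,\partial\overline{\partial}}

\title[Hybrid Landau-Ginzburg models and fibrewise scaling]
{Bounded Calabi-Yau geometry of hybrid Landau-Ginzburg models by fibrewise scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

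\begin{document}

\begin{abstract}
The hybrid Landau-Ginzburg model of a smooth Calabi-Yau complete intersection $V\subset\bP^{n-1}$ is a vector bundle $X_{CY}\to\bP^{n-1}$ together with a fibrewise linear function $W$. Park and Yoo proved, under a restriction on the multidegree of $V$, that $X_{CY}$ has an asymptotically conical, bounded Calabi-Yau geometry in which $W$ is strongly elliptic, so that the $L^2$-Hodge theory of Li-Wen applies. We give a short proof that works for every multidegree. The metric is given by a closed formula, and all the estimates follow from scaling the fibres and the compactness of the unit sphere bundle. The same scaling identifies the twisted cohomology of $(X_{CY},W)$ with the polyvector field cohomology of $V$ as an algebra, and hence additively with $H(V;\C)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dubrovin \cite{Du} introduced Frobenius manifolds to describe families of two-dimensional topological field theories. Two basic sources of them are K.~Saito's primitive forms for isolated singularities \cite{Sa} and the construction of Barannikov and Kontsevich for compact Calabi-Yau manifolds \cite{BK}. Li and Wen \cite{LW} connected the two by means of $L^2$-Hodge theory. They start from a non-compact K\"ahler manifold $(M,g)$, a holomorphic volume form $\Omega$, and a holomorphic function $f$ with compact critical set, and impose two conditions at infinity:
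\begin{enumerate}
\item the triple $(M,g,\Omega)$ is a bounded Calabi-Yau geometry (Definition \ref{def:bcy});
\item the function $f$ is strongly elliptic (Definition \ref{def:se}).
\end{enumerate}
Their examples come from quasi-homogeneous polynomials, Laurent polynomials, and crepant resolutions of quotients $\C^n/G$.

Park and Yoo \cite{PY} added to this list the hybrid Landau-Ginzburg models of complete intersections, studied earlier by Chiodo and Nagel \cite{CN}. For homogeneous polynomials $W_1,\ldots,W_r$ of degrees $d_1,\ldots,d_r$ in $n\geq2$ variables, the model is
\[
X_{CY}=\operatorname{Tot}\Big(\bigoplus_{j=1}^r\cO_{\bP^{n-1}}(-d_j)\Big),
\qquad W=\sum_{j=1}^r p_jW_j(x),
\]
where $p_1,\ldots,p_r$ are the fibre variables. Their main result \cite[Theorem 1.2]{PY} establishes (1) and (2) when $\max_jd_j\leq2\min_jd_j$. We give a simpler proof, which does not need that inequality.

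\begin{theorem}\label{main1}
Let $d_1,\ldots,d_r$ be positive integers with sum $n$, and assume that $W_1,\ldots,W_r$ cut out a smooth complete intersection $V\subset\bP^{n-1}$. Then $X_{CY}$ admits a complete K\"ahler metric $g$ and a nowhere vanishing holomorphic volume form $\Omega$ such that $(X_{CY},g,\Omega)$ is a bounded Calabi-Yau geometry and $W$ is strongly elliptic. The metric is asymptotically conical with decay rate $2$. In particular, $H(PV(X_{CY}),\dbar_W)$ carries a Frobenius manifold structure.
\end{theorem}

Our metric has the K\"ahler form
\begin{equation}\label{eq:metric}
\omega=\pi^*\omega_{FS}+\ddb\Big(1+\sum_{j=1}^r|x|^{2d_j}|p_j|^2\Big)^{\frac{r}{n+r-1}},
\end{equation}
where $\pi$ is the bundle projection and $\omega_{FS}$ is the Fubini-Study form. It is not the metric of \cite{PY}, which is obtained by K\"ahler reduction and estimated chart by chart through its Christoffel symbols. The dilations of the cone used there scale $x$ and $p$ equally, so the summands $p_jW_j$ have different degrees $d_j+1$. This is the origin of the restriction on the $d_j$. The dilations of our cone scale only $p$. Both $W$ and $\Omega$ are then homogeneous, and each estimate reduces to the boundedness of a continuous function on a compact set.

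Formula \eqref{eq:metric} is an instance of Calabi's ansatz \cite{Ca}; see \cite[Section 3.2]{HS} for bundles of higher rank, and \cite[Section 5]{Wa} for a recent use of the ansatz, and of fibrewise scaling, on negative bundles. Rescaling is a standard technique for asymptotically conical manifolds; see \cite{CH} for background. The idea of tuning an exponent in the potential so that $\Omega$ and its dual are both bounded is due to Park and Yoo. What we add is the observation that, with this particular cone, homogeneity yields all the hypotheses of Li and Wen at once.

Scaling the fibres also gives a short proof of the second theorem of Park and Yoo \cite[Theorem 1.3]{PY}, and determines the product.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, there is an isomorphism of graded algebras
\[
H(PV(X_{CY}),\dbar_W)\cong\bigoplus_{k,q}H^q(V,\Lambda^kT_V),
\]
where the summand indexed by $(k,q)$ has degree $q-k$. Moreover, for every $j$,
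\[
H^j(PV(X_{CY}),\dbar_W)\cong H^{j+n-r-1}(V;\C).
\]
\end{theorem}

The proof in \cite{PY} uses the computation of Adolphson and Sperber \cite{AS}, GAGA, and an evaluation of nonzero higher differentials. We use the other spectral sequence of the same complex. That spectral sequence and the additive answer already appear in the work of Guffin and Sharpe \cite[Sections 2.2--2.3 and Appendix B]{GS}. We obtain its degeneration from an automorphism that acts on different rows by different scalars, a classical device often called Lieberman's trick (cf.\ \cite{De}). The fibrewise action behind this automorphism is familiar in physics as the R-symmetry of a hybrid model \cite{BMP}. Together the two theorems give the following.

\begin{corollary}
For every smooth Calabi-Yau complete intersection $V\subset\bP^{n-1}$, the $L^2$-Hodge theory of $(X_{CY},W)$ induces a Frobenius manifold structure on $H(V;\C)$.
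\end{corollary}

\medskip
\textbf{Structure of the paper:}
Section \ref{sec2} fixes notation and states the theorem of Li and Wen. As in \cite{PY}, that theorem serves only to pass from conditions (1) and (2) to the Frobenius manifold. Section \ref{sec3} proves Theorem \ref{main1}. Section \ref{sec4} proves Theorem \ref{main2} and is independent of Section \ref{sec3}. No result of \cite{PY} is used.

\section{The hybrid model and the conditions of Li-Wen}\label{sec2}

\subsection{The hybrid model}

Write $X=X_{CY}$ and $N=\dim_\C X=n+r-1$. A point of $X$ is a class $[x,p]$, with $x\in\C^n\setminus\{0\}$ and $p\in\C^r$, for the relation
\[
(x,p_1,\ldots,p_r)\sim(\lambda x,\lambda^{-d_1}p_1,\ldots,\lambda^{-d_r}p_r),\qquad\lambda\in\C^*.
\]
We identify $\bP^{n-1}$ with the zero section and put $X^\circ=X\setminus\bP^{n-1}$. On $U_i=\{x_i\neq0\}$ we use the coordinates $y_l=x_l/x_i$ $(l\neq i)$ and $v_j=x_i^{d_j}p_j$. Setting $u_j(y)=W_j(x)/x_i^{d_j}$, we have
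\begin{equation}\label{eq:W}
W=\sum_ju_jv_j,\qquad dW=\sum_ju_j\,dv_j+\sum_jv_j\,du_j.
\end{equation}
That $V$ is a smooth complete intersection means that $du_1,\ldots,du_r$ are linearly independent where $u=0$. So $dW$ vanishes exactly where $u=v=0$, that is,
\begin{equation}\label{eq:crit}
\operatorname{Crit}(W)=V\subset\bP^{n-1}.
\end{equation}

The canonical bundle of $X$ is the pullback of $K_{\bP^{n-1}}\otimes\cO(d_1+\cdots+d_r)\cong\cO_{\bP^{n-1}}$. Let $\Omega$ be the pullback of a trivializing section. On $U_i$ it equals $\bigwedge_{l\neq i}dy_l\wedge dv_1\wedge\cdots\wedge dv_r$ up to a nowhere vanishing factor independent of $v$.

\subsection{The conditions of Li-Wen}

Throughout, $\nabla$ is the Levi-Civita connection of $g$ and $R$ is its curvature.

\begin{definition}[{\cite{LW}}]\label{def:bcy}
A complete K\"ahler manifold $(M,g)$ has \emph{bounded geometry} if its injectivity radius has a positive lower bound and $|\nabla^kR|_g$ is bounded for each $k\geq0$. Let $\Omega$ be a nowhere vanishing holomorphic volume form on such a manifold, and let $\Theta$ be the polyvector field of top degree dual to $\Omega$. We call $(M,g,\Omega)$ a \emph{bounded Calabi-Yau geometry} if $|\nabla^k\Omega|_g$ and $|\nabla^k\Theta|_g$ are also bounded for each $k\geq0$.
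\end{definition}

\begin{definition}[{\cite{LW}}]\label{def:se}
A holomorphic function $f$ on $(M,g)$ is \emph{strongly elliptic} if, for all $\epsilon>0$ and $k\geq2$, the function $\epsilon|\nabla f|_g^k-|\nabla^kf|_g$ tends to $+\infty$ as the distance from a base point tends to infinity.
\end{definition}

Let $PV^{k,q}(M)$ be the space of smooth $(0,q)$-forms with values in $\Lambda^kT_M$, where $T_M$ is the holomorphic tangent bundle, and give it degree $q-k$. The direct sum $PV(M)$ is a differential graded algebra with differential $\dbar_f=\dbar+\iota_{df}$. Here the contraction $\iota_{df}$ is the operator $\{f,-\}$ of \cite{LW,PY}, up to a sign convention that does not affect what follows.

\begin{theorem}[{\cite[Theorem 1.1 and Section 3]{LW}}]\label{thm:LW}
If $(M,g,\Omega)$ is a bounded Calabi-Yau geometry and $f$ is a strongly elliptic holomorphic function with compact critical set, then $H(PV(M),\dbar_f)$ carries a Frobenius manifold structure.
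\end{theorem}

Frobenius manifolds are understood here in the formal sense of \cite{BK,LW}.

\section{Bounded geometry and strong ellipticity by scaling}\label{sec3}

Put
\[
a=\frac rN\in(0,1),\qquad h=\sum_{j=1}^r|x|^{2d_j}|p_j|^2,\qquad\rho=h^{a/2},\qquad L=\{\rho=1\}.
\]
The function $h$ is the squared norm of a Hermitian metric on the bundle $X\to\bP^{n-1}$. Hence $\rho$ is proper, and the unit sphere bundle $L$ is compact and connected. Define dilations by $\delta_t[x,p]=[x,t^{1/a}p]$ for $t>0$. Then
\begin{equation}\label{eq:weights}
\delta_t^*\rho=t\rho,\qquad\delta_t^*W=t^{1/a}W,\qquad\delta_t^*\Omega=t^{r/a}\Omega=t^N\Omega,
\end{equation}
and $(t,z)\mapsto\delta_tz$ is a diffeomorphism $(0,\infty)\times L\to X^\circ$.

We place the form \eqref{eq:metric} in the family
\[
\omega_s=s^r\pi^*\omega_{FS}+\ddb(s^N+h)^a,\qquad0\leq s\leq1.
\]
It is jointly smooth on $[0,1]\times X^\circ$, and $\omega_1=\omega$.

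\begin{proposition}\label{prop:kahler}
The form $\omega_s$ is K\"ahler on $X^\circ$ for every $s\in[0,1]$, and on all of $X$ for $s>0$.
\end{proposition}

\begin{proof}
Only positivity needs proof. The group $U(n)$ acts on $X$ through $x$, preserves $h$ and $\omega_{FS}$, and is transitive on the base. So we may work in $U_1$ at a point with $y=0$. In this chart $h=\sum_j(1+|y|^2)^{d_j}|v_j|^2$. Write $c=s^N$. At $y=0$, the complex Hessian of $(c+h)^a$ on a vector with $y$-component $\eta$ and $v$-component $\xi$ is
\begin{equation}\label{eq:levi}
a(c+h)^{a-1}\bigg(\Big(\sum_jd_j|v_j|^2\Big)|\eta|^2+|\xi|^2-(1-a)\frac{\big|\sum_j\overline v_j\xi_j\big|^2}{c+h}\bigg).
\end{equation}
Since $h=|v|^2$ there, the Cauchy-Schwarz inequality bounds this below by $a(c+h)^{a-1}\big(h|\eta|^2+a|\xi|^2\big)$. This is positive definite where $h>0$. Where $h=0$ and $s>0$, the term $s^r\pi^*\omega_{FS}$ supplies the positivity in $\eta$.
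\end{proof}

Let $g_s=\omega_s(\cdot,J\cdot)$, with Levi-Civita connection $\nabla_s$ and curvature $R_s$, and put $g=g_1$. We have $\pi\circ\delta_t=\pi$ and $\delta_t^*(1+h)^a=t^2(t^{-2/a}+h)^a$. This gives the identity on which the rest of the section is based:
\begin{equation}\label{eq:scale}
\delta_t^*g=t^2g_s\qquad\text{for }t\geq1,\quad s=t^{-2/r}\in(0,1].
\end{equation}
Whenever $t$ and $s$ occur in the same formula below, they are related in this way.

\subsection{Estimates for homogeneous tensors}

Let $T$ be a smooth tensor field on $X^\circ$, and let $\ell$ be its number of covariant indices minus its number of contravariant indices. We say that $T$ is \emph{homogeneous of degree $\nu$} if $\delta_t^*T=t^{\nu+\ell}T$ for all $t>0$. By \eqref{eq:weights},
\begin{equation}\label{eq:degrees}
\deg\rho=1,\qquad\deg\Omega=\deg\Theta=0,\qquad\deg W=\frac1a>1.
\end{equation}
For a general exponent $a$ the degree of $\Omega$ would be $r/a-N$, which explains our choice.

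\begin{lemma}\label{lem:scale}
If $T$ is homogeneous of degree $\nu$, then for each $k\geq0$ there is a constant $C_k$ with
\[
|\nabla^kT|_g\leq C_k\,\rho^{\nu-k}\quad\text{on }\{\rho\geq1\}.
\]
If in addition $T$ is a function and $dT$ vanishes nowhere on $X^\circ$, then $|\nabla T|_g\geq c\,\rho^{\nu-1}$ on $\{\rho\geq1\}$ for some $c>0$.
\end{lemma}

\begin{proof}
Multiplying a metric by $t^2$ leaves its connection unchanged and multiplies the norm of $\nabla^kT$ by $t^{-\ell-k}$. So \eqref{eq:scale} gives, for $z\in L$ and $t\geq1$,
\[
|\nabla^kT|_g(\delta_tz)=|\nabla_s^k\,\delta_t^*T|_{t^2g_s}(z)=t^{\nu-k}\,|\nabla_s^kT|_{g_s}(z).
\]
Here $t=\rho(\delta_tz)$. By Proposition \ref{prop:kahler}, the last factor is a continuous function of $(s,z)$ on the compact set $[0,1]\times L$, and so it is bounded. Under the additional hypothesis, with $k=1$, it is everywhere positive and has a positive minimum.
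\end{proof}

\subsection{The metric has bounded geometry and is asymptotically conical}

\begin{proposition}\label{prop:bg}
The manifold $(X,g)$ is complete and has bounded geometry.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:scale}, $|\nabla\rho|_g$ is bounded on $\{\rho\geq1\}$. Thus the proper function $\rho$ is bounded on every bounded set, and $g$ is complete by the Hopf-Rinow theorem. On the compact set $\{\rho\leq1\}$ the required bounds hold automatically, so consider a point $\delta_tz$ with $z\in L$ and $t\geq1$. By \eqref{eq:scale},
\[
|\nabla^kR|_g(\delta_tz)=t^{-2-k}\,|\nabla_s^kR_s|_{g_s}(z),
\]
and the last factor is again bounded on $[0,1]\times L$.

For the injectivity radius, consider the map
\[
(s,z,\xi)\longmapsto\big(s,z,\exp^{g_s}_z\xi\big),\qquad s\in[0,1],\quad z\in L,\quad\xi\in T_zX.
\]
It is defined and smooth near the compact set $\{\xi=0\}$. Along that set it is injective and has invertible differential. By the inverse function theorem and compactness, it is an embedding on $\{|\xi|_{g_s}<\epsilon\}$ for some $\epsilon>0$. By \eqref{eq:scale}, the exponential map of $g$ at $\delta_tz$ is therefore an embedding on the ball of radius $\epsilon t\geq\epsilon$.
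\end{proof}

The next statement is not needed for Theorem \ref{thm:LW}. It supplies the assertion about the asymptotic cone in Theorem \ref{main1}.

\begin{proposition}\label{prop:ac}
The metric $g$ is asymptotically conical with decay rate $2$. More precisely, $g_0=d\rho^2+\rho^2g_0|_L$ on $X^\circ\cong(0,\infty)\times L$, and $|\nabla_0^k(g-g_0)|_{g_0}=O(\rho^{-2-k})$ for each $k\geq0$.
\end{proposition}

\begin{proof}
We have $\omega_0=\ddb\rho^2$, so $\delta_t^*g_0=t^2g_0$. The dilations are generated by $Z+\overline Z$, where $Z=a^{-1}\sum_jv_j\partial_{v_j}$ is holomorphic and $Z\rho^2=\rho^2$. Hence $\iota_Z\partial\dbar\rho^2=\dbar\rho^2$, which gives $g_0(Z+\overline Z,\cdot)=\rho\,d\rho$. The generator is thus orthogonal to the level sets of $\rho$ and has length $\rho$. This proves the formula for $g_0$.

Since $N\geq r$, the definition of $\omega_s$ shows that $g_s-g_0=O(s^r)=O(t^{-2})$ in every $C^k$ norm near $L$. Therefore, uniformly in $z\in L$,
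\[
|\nabla_0^k(g-g_0)|_{g_0}(\delta_tz)=t^{-k}\,|\nabla_0^k(g_s-g_0)|_{g_0}(z)=O(t^{-2-k}).\qedhere
\]
\end{proof}

\subsection{Boundedness of \texorpdfstring{$\Omega$}{Omega} and strong ellipticity of \texorpdfstring{$W$}{W}}

\begin{proof}[Proof of Theorem \ref{main1}]
By Propositions \ref{prop:kahler}, \ref{prop:bg} and \ref{prop:ac}, $g$ is a complete K\"ahler metric of bounded geometry, asymptotically conical with decay rate $2$. The tensors $\Omega$ and $\Theta$ are smooth on $X$ and have degree $0$ by \eqref{eq:degrees}. Lemma \ref{lem:scale} bounds their $k$-th covariant derivatives by $C_k\rho^{-k}$ outside a compact set. So $(X,g,\Omega)$ is a bounded Calabi-Yau geometry.

The function $W$ has degree $1+b$ with $b=(n-1)/r>0$, and by \eqref{eq:crit} it has no critical point in $X^\circ$. For $\epsilon>0$ and $k\geq2$, Lemma \ref{lem:scale} gives
\[
\epsilon|\nabla W|_g^k-|\nabla^kW|_g\ \geq\ \epsilon c^k\rho^{kb}-C_k\rho^{b+1-k}\qquad\text{on }\{\rho\geq1\}.
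\]
As $kb>\max(0,b+1-k)$, the right side tends to $+\infty$ with $\rho$. The sublevel sets of $\rho$ are compact, so $\rho$ tends to infinity with the distance from a base point. Hence $W$ is strongly elliptic. Its critical set $V$ is compact, and Theorem \ref{thm:LW} provides the Frobenius manifold structure.
\end{proof}

\begin{remark}
The same proof applies to a Griffiths-negative Hermitian holomorphic bundle $E$ over a compact connected K\"ahler manifold $B$ of positive dimension with $\det E\cong K_B$, where $W$ is given by a section of $E^*$ transverse to the zero section. In Proposition \ref{prop:kahler} one computes in a holomorphic frame that is normal at the given base point. The first term in the bracket of \eqref{eq:levi} becomes minus the curvature of $E$ evaluated on $\eta\otimes v$, which is positive for $\eta,v\neq0$. Nothing else changes.
\end{remark}

\section{The cohomology algebra}\label{sec4}

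Put $m=\dim V=n-r-1$. Let $\cK$ be the sheaf of differential graded algebras on $X$ with $\cK^{-k}=\Lambda^kT_X$ (holomorphic sections) and differential $\iota_{dW}$. Denote its cohomology sheaves by $\cH^{-k}$. By the Dolbeault lemma, the inclusion of $\cK$ into the complex of fine sheaves $U\mapsto(PV(U),\dbar_W)$ is a quasi-isomorphism of sheaves of algebras. So $H(PV(X),\dbar_W)$ is the hypercohomology of $\cK$, and there is a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
E_2^{q,-k}=H^q(X,\cH^{-k})\ \Longrightarrow\ H^{q-k}(PV(X),\dbar_W).
\end{equation}

\subsection{The second page of the spectral sequence}

\begin{lemma}\label{lem:koszul}
The sheaves $\cH^{-k}$ are supported on $V$. Restricting cocycles to $V$ gives isomorphisms $\cH^{-k}\cong\Lambda^kT_V\subset\Lambda^kT_X|_V$ that respect products. In particular, $E_2^{q,-k}=H^q(V,\Lambda^kT_V)$.
\end{lemma}

\begin{proof}
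Near a point outside $V$, \eqref{eq:crit} lets us choose a holomorphic vector field $\xi$ with $dW(\xi)=1$. Multiplication by $\xi$ is then a contracting homotopy of $\cK$.

Coboundaries vanish along $V$ because $dW$ does. Restriction therefore defines global maps $\cH^{-k}\to\Lambda^kT_X|_V$ that respect products. Near a point of $V$, complete $u_1,\ldots,u_r$ to coordinates on $\bP^{n-1}$ by functions $w_1,\ldots,w_m$. In the coordinates $(u,v,w)$ on $X$, formula \eqref{eq:W} gives
\[
\iota_{dW}\partial_{u_j}=v_j,\qquad\iota_{dW}\partial_{v_j}=u_j,\qquad\iota_{dW}\partial_{w_l}=0.
\]
Thus $\cK$ is locally the tensor product of the Koszul complex of the regular sequence $(v,u)$, which resolves $\cO_V$, and the exterior algebra on the $\partial_{w_l}$ with zero differential. So $\cH^{-k}$ is free over $\cO_V$ on the $k$-fold products of the $\partial_{w_l}$, and these restrict to a frame of $\Lambda^kT_V$.
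\end{proof}

\subsection{Degeneration of the spectral sequence}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\delta$ be the automorphism $[x,p]\mapsto[x,2p]$ of $X$. Since $\delta^*W=2W$, we have $\delta^*\iota_{dW}=2\iota_{dW}\delta^*$. Hence the operator
\[
S=2^k\delta^*\quad\text{on }PV^{k,q}
\]
commutes with $\dbar_W$ and preserves products. It is defined on the level of sheaves, covering $\delta$, and so it acts on the spectral sequence \eqref{eq:ss}. Because $\delta$ is the identity on $V$, Lemma \ref{lem:koszul} shows that $S$ acts on $E_2^{q,-k}$ as the scalar $2^k$. For $l\geq2$, the differential $E_l^{q,-k}\to E_l^{q+l,-k-l+1}$ commutes with $S$ and changes $k$, so it is zero.

Consequently $H^j(PV(X),\dbar_W)$ has an $S$-stable filtration with successive quotients $H^{j+k}(V,\Lambda^kT_V)$, $0\leq k\leq m$, on which $S$ acts by the distinct scalars $2^k$. Therefore $S$ is diagonalizable and its eigenspaces split the filtration. As $S$ is an algebra automorphism, the product of the eigenspaces for $2^k$ and $2^{k'}$ lies in the eigenspace for $2^{k+k'}$. The splitting thus identifies the algebra $H(PV(X),\dbar_W)$ with its associated graded algebra $E_\infty=E_2$. This is the first assertion.

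By adjunction $K_V$ is trivial, so $\Lambda^kT_V\cong\Omega_V^{m-k}$. The Hodge decomposition of $V$ now gives
\[
H^j(PV(X),\dbar_W)\cong\bigoplus_kH^{j+k}(V,\Omega_V^{m-k})\cong H^{j+m}(V;\C).\qedhere
\]
\end{proof}

\begin{remark}
The algebra $\bigoplus H^q(V,\Lambda^kT_V)$ is the one at the base point of the Barannikov-Kontsevich Frobenius manifold of $V$. Park and Yoo identified the two algebras for $r=1$ in \cite{PY1}, and left the comparison for $r>1$ open at the end of \cite[Section 4]{PY}. Theorem \ref{main2} shows that the algebras are isomorphic for every $r$. We do not compare our isomorphism with theirs, and we make no claim that the two Frobenius manifolds agree.
\end{remark}

\end{document}
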